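\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\EuScript{J}}
\newcommand{\C}{\EuScript{C}}
\newcommand{\s}{\mathsf{Sp}}
\newcommand{\T}{\mathsf{Top}_\ast}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\homog}[1]{\mathsf{Homog}^{#1}}
\DeclareMathOperator{\nat}{\mathsf{nat}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A direct Quillen equivalence for local orthogonal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

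\begin{abstract}
Taggart classified the $S$-local homogeneous functors of degree $n$ in orthogonal calculus by localizing each stage of the Barnes--Oman zigzag of Quillen equivalences. We give a simpler proof in which the zigzag is replaced by one adjunction. Its left adjoint sends an orthogonal spectrum $X$ with an $O(n)$-action to the functor $V\mapsto X(\R^n\otimes V)/O(n)$. The proof does not assume the unlocalized classification, which it recovers, and it also covers functors with values in spectra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The layers of the Weiss tower are accessible because a homogeneous functor of degree $n$ amounts to a spectrum with an action of $O(n)$ \cite{We95}. Taggart \cite{Ta21} proved that this remains so after localizing at a set of maps $S$. His proof starts from the zigzag of Quillen equivalences of Barnes and Oman \cite{BO13}. That zigzag passes through an intermediate category with its own $n$-stable model structure and, for spectrum-valued functors, through bispectra. Each of these categories is then localized, and each adjunction is checked again.

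We show that the auxiliary categories can be removed. An orthogonal spectrum can already be evaluated on $\R^n\otimes V$, and the orbits of the result define a left Quillen functor. With only one adjunction, localizing it takes a few lines.

\subsection*{Overview}
We prove the two main theorems of \cite{Ta21} (Corollaries 5.4.2 and 5.4.4 there) in the following stronger form.

\begin{thm*}[Theorem \ref{thm:spaces}]
For every set $S$ of maps of based spaces and every $n\geq1$, the formula $LX(V)=X(\R^n\otimes V)/O(n)$ defines the left adjoint of a Quillen equivalence
\[
L\colon \s(L_S\T)[O(n)]\rightleftarrows\homog{n}(\J_0,L_S\T)\colon R.
\]
\end{thm*}

\begin{thm*}[Theorem \ref{thm:spectra}]
For every set $S$ of maps of spectra and every $n\geq0$, the formula $\Lambda X(V)=(S^{\R^n\otimes V}\wedge X)/O(n)$ defines the left adjoint of a Quillen equivalence
\[
\Lambda\colon L_S\s[O(n)]\rightleftarrows\homog{n}(\J_0,L_S\s)\colon P.
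\]
\end{thm*}

The proof has two ingredients. One is a calculation of the derivatives of $\Lambda X$ by polar coordinates, which gives the second theorem at once. The other is the Freudenthal suspension theorem, which identifies $LX$ with $\Omega^\infty\Lambda X$ in a range of slope $2n$. The $n$-polynomial approximation only needs slope $n+1$, and the first theorem follows. The usual formula for a homogeneous functor is deduced in Corollary \ref{cor:class}.

The first theorem is also stated for $n=0$ in \cite{Ta21}, but it is false in that case. Subsection \ref{ssec:limits} gives the correct statement for $n=0$. It also shows that our convention on local spectra is necessary, and that a converse asserted in \cite[Theorem 5.5.1]{Ta21} needs to be weakened.

\subsection*{Relation to other work}
The case $S=\varnothing$ is due to Weiss \cite[Theorem 7.3]{We95} and, for model categories, to Barnes and Oman \cite{BO13}. Barnes \cite{Ba17} treated rational homology. Barnes, K\k{e}dziorek and Taggart \cite{BKT25} have given an $\infty$-categorical proof, by Morita theory, of the classification of spectrum-valued homogeneous functors. We use none of these classification theorems. From \cite{BO13,Ta21} we take only the model structures which appear in the statements.

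Several ideas below are borrowed, although we include their proofs. Proposition \ref{prop:der} is Weiss' calculation \cite[Example 5.7]{We95} with the maps made explicit. Lemma \ref{lem:conn} comes from \cite[Lemma e.3]{We98}, and the use of such estimates to compare unstable with stable functors is also Weiss' \cite[Example 6.4]{We95}. The filtration in Lemma \ref{lem:cells} is the skeleton filtration of an orthogonal space, see \cite[Chapter 1]{Sc18}. The pair $(\Lambda,P)$ has an analogue in Goodwillie calculus \cite{BCR07}.

In the notation of \cite{BO13}, $L$ is the right Quillen functor $\alpha_n^*$ followed by the left Quillen functor $\mathrm{res}_0^n/O(n)$. Our contribution is the observation that this mixed composite is itself left Quillen, together with the direct proof that it is a Quillen equivalence.

\subsection*{Conventions}
Spaces are compactly generated weak Hausdorff, spectra are orthogonal spectra \cite{MMSS01}, and $\C$ is $\T$ or $\s$. We write $|V|=\dim V$ and $nV=\R^n\otimes V$, and $e$ is the unit vector of the summand $\R$ in $U\oplus\R$. Orbits are taken for diagonal actions. The functor $\Omega^\infty$ is level zero of a fibrant replacement. A map is $r$-connected if all its homotopy fibres are $(r-1)$-connected; for spaces this is no condition when $r<0$.

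A based space is \emph{$S$-local} if the maps in $S$ induce weak equivalences on derived based mapping spaces into it. For a spectrum we use derived function spectra instead. Local objects are closed under homotopy limits, and local spectra are closed under suspension.

\section{Orthogonal functors}

\subsection{Derivatives and polynomial functors}
Let $\J(U,V)$ be the space of linear isometries $U\to V$. Put
\[
\gamma_m(U,V)=\{(f,x)\mid f\in\J(U,V),\ x\in\R^m\otimes f(U)^\perp\}.
\]
Let $S\gamma_m(U,V)$ be the unit sphere bundle of this vector bundle and $\J_m(U,V)$ its Thom space. Orthogonal functors are continuous based functors $\J_0\to\C$, and spectra are continuous based functors $\J_1\to\T$. For an orthogonal functor $F$ one sets
\[
F^{(m)}(U)=\nat(\J_m(U,-),F),\qquad \tau_nF(U)=\nat(S\gamma_{n+1}(U,-)_+,F),
\]
and $T_nF=\hocolim_k\tau_n^kF$. If $\C=\s$, then $\nat$ is formed levelwise. An objectwise fibrant $F$ is \emph{$n$-polynomial} if $F\to\tau_nF$ is an objectwise weak equivalence. It is \emph{$n$-homogeneous} if moreover $T_{n-1}F\simeq\ast$.

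We form cones using $[0,\infty]$, based at $\infty$. Polar coordinates describe the Thom spaces as mapping cones in two ways, as in \cite{We95}. First, $\J_m(U,-)$ is the mapping cone of $S\gamma_m(U,-)_+\to\J_0(U,-)$. Second, consider
\begin{equation}\label{eq:cone}
\begin{aligned}
{[0,\infty]}\wedge S^m\wedge\J_m(U\oplus\R,V)&\longrightarrow\J_{m+1}(U,V),\\
(t,a,(f,x))&\longmapsto(f|_U,\ x+(a,t)\otimes f(e)).
\end{aligned}
\end{equation}
At $t=0$ this lands in $\J_m(U,V)$, and the part with $0<t<\infty$ maps bijectively onto the complement. So $\J_{m+1}(U,V)$ is the mapping cone of the map at $t=0$. Applying $\nat(-,F)$ to the two descriptions gives
\begin{align}
F^{(m+1)}(U)&\cong\hofib\big(F(U)\to\tau_mF(U)\big),\label{eq:fib1}\\
F^{(m+1)}(U)&\cong\hofib\big(F^{(m)}(U)\to\Omega^mF^{(m)}(U\oplus\R)\big).\label{eq:fib2}
\end{align}

For $U\subseteq V$, the Stiefel manifold $\J(U,V)$ is $(|V|-|U|-1)$-connected. Hence, for $m\geq1$, the inclusion of a \emph{fibre sphere} satisfies
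\begin{equation}\label{eq:sphere}
S^{m(|V|-|U|)}\longrightarrow\J_m(U,V)\quad\text{is $\big((m+1)(|V|-|U|)-1\big)$-connected.}
\end{equation}

\subsection{Cells and connectivity}
Put $K_W(V)=\J_1(W,nV)$. This is an orthogonal functor of $V$. It is contravariant in $W\in\J_1$, and $O(n)$ acts on it through $\R^n$.

\begin{lem}\label{lem:cells}
Let $A$ be an inner product space, and let $Y(V)\subseteq\Hom(A,V)$ be compact smooth submanifolds. Suppose that for each isometry $i\colon V\to V'$ we have $x\in Y(V)$ if and only if $ix\in Y(V')$. Then $Y_+$ is built from finitely many cells $\J_0(\R^k,-)\wedge D^d_+$ with $d\leq\dim Y(\R^k)-\dim O(k)$.

In particular, $S\gamma_m(U,-)_+$, $\J_m(U,-)$ and $K_W$ are projectively cofibrant.
\end{lem}

\begin{proof}
Let $Y_k\subseteq Y$ consist of the linear maps of rank at most $k$. A compact smooth $O(k)$-manifold is a finite $O(k)$-CW complex \cite{Il83}. The points of $Y(\R^k)$ with non-trivial isotropy are those of $Y_{k-1}(\R^k)$. So $Y(\R^k)$ arises from $Y_{k-1}(\R^k)$ by attaching free cells $O(k)\times D^d$, with $d$ as stated. A map of rank $k$ factors through an isometry $\R^k\to V$, uniquely up to $O(k)$. Thus the square of compact Hausdorff spaces
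\[
\xymatrix{
\J(\R^k,V)\times_{O(k)}Y_{k-1}(\R^k)\ar[r]\ar[d]&Y_{k-1}(V)\ar[d]\\
\J(\R^k,V)\times_{O(k)}Y(\R^k)\ar[r]&Y_k(V)
}
\]
is a pushout, naturally in $V$. Since $Y=Y_{|A|}$, the first claim follows.

It applies to $S\gamma_m(U,V)\subseteq\Hom(U\oplus\R^m,V)$ and to $\J(W,nV)\subseteq\Hom(nW,V)$. Finally, $\J_m(U,-)$ is the mapping cone of $S\gamma_m(U,-)_+\to\J_0(U,-)$, and $K_W(V)$ is the mapping cone of $\J(W\oplus\R,nV)_+\to\J(W,nV)_+$.
\end{proof}

A map $p$ is a \emph{$T_n$-equivalence} if $T_np$ is an objectwise weak equivalence.

\begin{lem}\label{lem:conn}
Let $p$ be a map of $\T$-valued orthogonal functors. If there is a constant $c$ such that $p(V)$ is $((n+1)|V|-c)$-connected for all large $V$, then $p$ is a $T_n$-equivalence.
\end{lem}

\begin{proof}
After increasing $c$, the hypothesis holds for all $V$. Since $\dim\J(U,\R^k)\leq\dim O(k)$, Lemma \ref{lem:cells} shows that the cells of $S\gamma_{n+1}(U,-)_+$ satisfy $d<(n+1)(k-|U|)$. By induction over the cells, the connectivity of $\tau_np(U)$ is at least the minimum of the numbers $(n+1)k-c-d$. This is at least $(n+1)|U|-c+1$. So $\tau_n$ lowers $c$ by one, and the connectivity of $\tau_n^jp(U)$ tends to infinity with $j$.
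\end{proof}

\subsection{The model structures}
We recall the model categories in the statements, from \cite[\S6, \S11]{BO13} and \cite[\S5.2]{Ta21}.
\begin{enumerate}
\item $\poly{n}(\J_0,\C)$ is the left Bousfield localization of the projective model structure whose fibrant objects are the $n$-polynomial functors. Its weak equivalences are the $T_n$-equivalences.
\item $\homog{n}(\J_0,\C)$ is the right Bousfield localization of $\poly{n}(\J_0,\C)$ at the functors $\J_n(U,-)$. It has the same fibrations, and $f$ is a weak equivalence when $(T_nf)^{(n)}$ is an objectwise weak equivalence.
\item $\homog{n}(\J_0,L_S\C)$ is the left Bousfield localization of $\homog{n}(\J_0,\C)$ at the maps $\J_n(U,-)\wedge j$, for $j$ a generating acyclic cofibration of $L_S\C$. By adjunction, its fibrant objects are the $n$-polynomial $F$ for which every $F^{(n)}(U)$ is $S$-local.
\item In $\s[O(n)]$, weak equivalences and fibrations are those of the underlying spectra. Cofibrant objects are retracts of complexes with cells $O(n)_+\wedge\J_1(W,-)\wedge D^d_+$. Its left Bousfield localizations $\s(L_S\T)[O(n)]$ and $L_S\s[O(n)]$ have as fibrant objects the $\Omega$-spectra which are levelwise $S$-local and $S$-local, respectively. We write $\s_S[O(n)]$ for the one which matches $\C$.
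\end{enumerate}

The next lemma contains all that we need about localization.

\begin{lem}\label{lem:formal}
Let $L\colon\s[O(n)]\rightleftarrows\poly{n}(\J_0,\C)\colon R$ be a Quillen adjunction with the following properties.
\begin{enumerate}
\item[(a)] For a map $f$ of $n$-polynomial functors, $Rf$ is a stable equivalence if and only if $f^{(n)}$ is an objectwise weak equivalence.
\item[(b)] For $n$-polynomial $F$, the object $RF$ is fibrant in $\s_S[O(n)]$ if and only if $F^{(n)}$ is objectwise $S$-local.
\item[(c)] The derived unit is a stable equivalence at each bifibrant object.
\end{enumerate}
Then $(L,R)$ is a Quillen equivalence between $\s_S[O(n)]$ and $\homog{n}(\J_0,L_S\C)$.
\end{lem}

\begin{proof}
By (a), $R$ preserves and reflects the weak equivalences between fibrant objects of $\homog{n}(\J_0,\C)$. Preservation makes it right Quillen on this right Bousfield localization \cite[Proposition 3.3.18(2)]{Hi03}. A fibrant replacement in $\poly{n}$ is also one in $\homog{n}$, so reflection and (c) make it a Quillen equivalence \cite[Corollary 1.3.16]{Ho99}.

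Left Bousfield localization changes neither the acyclic fibrations nor the fibrations between local fibrant objects \cite[Proposition 3.3.16(1)]{Hi03}. By (b), $R$ therefore preserves both classes after localization, and so it is still right Quillen \cite[Proposition 8.5.4]{Hi03}. The localized homotopy categories are the full subcategories of local objects, and (b) says that these correspond under the equivalence.
\end{proof}

\section{Differentiation}

\subsection{The derivatives of $\Lambda X$}
For a spectrum $X$ with an $O(n)$-action, recall that $\Lambda X(V)=(S^{nV}\wedge X)/O(n)$. In the formulas below, $\theta$ is a point in some level of $X$.

\begin{prop}\label{prop:der}
Let $\Lambda X\to F$ be an objectwise stable equivalence, with $F$ objectwise fibrant. Then $F$ is $n$-polynomial, and the map
\[
\varphi\colon S^{nU}\wedge X\longrightarrow F^{(n)}(U),\qquad (y,\theta)\longmapsto\big((f,x)\mapsto[(1\otimes f)y+x,\theta]\big),
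\]
is a stable equivalence for every $U$.
\end{prop}

\begin{proof}
Put $G_m(U)=(\J(\R^m,\R^n)_+\wedge S^{nU}\wedge X)/O(n)$, and define
\begin{align*}
\mu_m\colon G_m(U)\wedge\J_m(U,V)&\longrightarrow\Lambda X(V),\\
([g,y,\theta],(f,x))&\longmapsto[(1\otimes f)y+(g\otimes1)x,\ \theta].
\end{align*}
The two summands are orthogonal, so this is continuous at the basepoint. It is natural in $V$, and so it induces $\varphi_m\colon G_m(U)\to F^{(m)}(U)$.

We claim that every $\varphi_m$ is a stable equivalence. This suffices. Indeed, $\varphi_n=\varphi$ under the isomorphism $G_n(U)\cong S^{nU}\wedge X$. Also $G_{n+1}(U)=\ast$, so $F$ is $n$-polynomial by \eqref{eq:fib1}.

The map $\varphi_0$ is the given equivalence. For the inductive step, let $r\colon G_{m+1}(U)\to G_m(U)$ restrict $g$ to $\R^m$, and define
\begin{align*}
\sigma\colon S^m\wedge G_m(U)&\longrightarrow G_m(U\oplus\R),\\
(a,[g,y,\theta])&\longmapsto[g,\ y+g(a)\otimes e,\ \theta],\\
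h\colon[0,\infty]\wedge S^m\wedge G_{m+1}(U)&\longrightarrow G_m(U\oplus\R),\\
(t,a,[g,y,\theta])&\longmapsto[g|_{\R^m},\ y+g(a,t)\otimes e,\ \theta].
\end{align*}
Fix an isometry $g_0\colon\R^m\to\R^n$. A vector in its image is $g_0(a)$ for a unique $a$. Any other vector of $\R^n$ is $g(a,t)$ for a unique extension $g$ of $g_0$ to $\R^{m+1}$ and a unique $(a,t)$ with $t>0$. Thus $\J(\R^m,\R^n)_+\wedge S^n$ is equivariantly the $m$-fold suspension of the mapping cone of $\J(\R^{m+1},\R^n)_+\to\J(\R^m,\R^n)_+$. Smashing with $S^{nU}\wedge X$ and taking orbits, we see that $\sigma$ and $h$ identify $G_m(U\oplus\R)$ with the $m$-fold suspension of the mapping cone of $r$.

Cofibre sequences of spectra are fibre sequences \cite[Theorem 7.4]{MMSS01}, so $(r,h)$ is a stable equivalence in the diagram
\[
\xymatrix{
G_{m+1}(U)\ar[r]^-{(r,h)}\ar[d]_{\varphi_{m+1}}&\hofib\big(G_m(U)\to\Omega^mG_m(U\oplus\R)\big)\ar[d]^{\varphi_m}\\
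F^{(m+1)}(U)\ar[r]^-{\cong}&\hofib\big(F^{(m)}(U)\to\Omega^mF^{(m)}(U\oplus\R)\big).
}
\]
Here the upper homotopy fibre is that of the adjoint of $\sigma$, and the lower row is \eqref{eq:fib2}. For $z=[g,y,\theta]$ we have
\[
\mu_{m+1}\big(z,(f|_U,x+(a,t)\otimes f(e))\big)=\mu_m\big(h(t,a,z),(f,x)\big),
\]
because both sides equal $[(1\otimes f)y+(g\otimes1)x+g(a,t)\otimes f(e),\theta]$. With $t$ omitted and $\sigma$ in place of $h$, the same identity shows that the right-hand map is defined. As written, it shows by \eqref{eq:cone} that the diagram commutes. The right-hand map is a stable equivalence by induction, hence so is $\varphi_{m+1}$.
\end{proof}

\section{Homogeneous functors and their classification}

\subsection{Functors to spectra}
The right adjoint of $\Lambda$ is $PF=F^{(n)}(0)$, with $O(n)$ acting through $\J_n(0,V)=S^{nV}$.

\begin{thm}\label{thm:spectra}
For every set $S$ of maps of spectra and every $n\geq0$, the pair
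\[
\Lambda\colon L_S\s[O(n)]\rightleftarrows\homog{n}(\J_0,L_S\s)\colon P
\]
is a Quillen equivalence.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:formal}. As $\J_n(0,-)$ is cofibrant, $P$ preserves objectwise fibrations and objectwise acyclic fibrations. So it is right Quillen on $\poly{n}(\J_0,\s)$. If $F$ is $n$-polynomial, then $F^{(n+1)}\simeq\ast$ by \eqref{eq:fib1}. Hence \eqref{eq:fib2} gives a stable equivalence
\begin{equation}\label{eq:shift}
PF\longrightarrow\Omega^{nU}F^{(n)}(U),
\end{equation}
natural in $F$. This proves (a) and (b). Condition (c) is Proposition \ref{prop:der} with $U=0$.
\end{proof}

\subsection{Functors to spaces}
Now let $n\geq1$, so that $2n\geq n+1$. The group $O(n)$ acts on $X(nV)$ through both $X$ and $\R^n$. By the Yoneda lemma $X(nV)=\int^{W\in\J_1}K_W(V)\wedge X(W)$, so the functors
\[
LX(V)=X(nV)/O(n),\qquad RF(W)=\nat(K_W,F)
\]
are adjoint. Two lemmas relate them to the derivative and to $\Lambda$.

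\begin{lem}\label{lem:R}
If $F$ is $n$-polynomial, then $RF$ is an $\Omega$-spectrum. Moreover, the map $\kappa\colon\J_n(U,-)\to K_{nU}$ given by $(f,x)\mapsto(1\otimes f,x)$ induces a weak equivalence
\[
\kappa^*\colon RF(nU)\longrightarrow F^{(n)}(U).
\]
\end{lem}

\begin{proof}
The adjoint structure maps of $RF$ are induced by the composition maps $\lambda\colon S^Z\wedge K_{W\oplus Z}\to K_W$. The sources and targets of $\lambda$ and $\kappa$ are cofibrant by Lemma \ref{lem:cells}. It therefore suffices to show that both maps are $T_n$-equivalences.

For large $V$, each of $\lambda(V)$ and $\kappa(V)$ is a map under a fibre sphere, of dimension $n|V|-|W|$ and $n|V|-n|U|$ respectively. By \eqref{eq:sphere}, the inclusions of this sphere into the source and the target are $((n+1)|V|-c)$-connected, with $c$ independent of $V$. Hence so is the map itself, and Lemma \ref{lem:conn} applies.
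\end{proof}

Define a spectrum-valued functor by $HX(V)=X(nV\oplus-)/O(n)$. Its level zero is $LX$. The structure maps of $X$ give natural maps
\[
\Sigma^\infty LX\xrightarrow{\ \alpha\ }HX\xleftarrow{\ \beta\ }\Lambda X.
\]

\begin{lem}\label{lem:L}
If $X$ is cofibrant in $\s[O(n)]$, then $\beta$ is an objectwise stable equivalence and $LX\to\Omega^\infty HX$ is a $T_n$-equivalence.
\end{lem}

\begin{proof}
First let $X=O(n)_+\wedge\J_1(W,-)$, so that $LX=K_W$. At $V$, and in level $Z$, the two maps are
\[
\J_1(W,nV)\wedge S^Z\xrightarrow{\ \alpha\ }\J_1(W,nV\oplus Z)\xleftarrow{\ \beta\ }S^{nV}\wedge\J_1(W,Z).
\]
Compare fibre spheres using \eqref{eq:sphere}. If $|Z|\geq|W|$, then $\beta$ is $(2|Z|-2|W|-1)$-connected in level $Z$. If $n|V|\geq|W|$, then $\alpha$ is $(2n|V|-2|W|-1+|Z|)$-connected in level $Z$. So there is a constant $c$ for which the following hold:
\begin{enumerate}
\item $\beta(V)$ is a stable equivalence for all $V$;
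\item the map of spectra $\alpha(V)$ is $(2n|V|-c)$-connected for large $V$;
\item the space $LX(V)$ is $(n|V|-c)$-connected for large $V$.
\end{enumerate}
The functors $L$, $H$ and $\Lambda$ preserve colimits and smash products with based spaces. They therefore turn a cell attachment into an objectwise cofibre sequence. By induction, (1)--(3) hold for every finite cell complex $X$, with $c$ depending on $X$. By (2), (3) and the Freudenthal theorem, the composite
\[
LX(V)\longrightarrow\Omega^\infty\Sigma^\infty LX(V)\longrightarrow\Omega^\infty HX(V)
\]
is $(2n|V|-c')$-connected for some $c'$ and all large $V$. Lemma \ref{lem:conn} now proves the lemma for finite $X$.

Any cell complex is the filtered union of its finite subcomplexes. By compactness, $L$, $H$ and $\Lambda$ take this union to an objectwise homotopy colimit, and $\Omega^\infty$ preserves filtered homotopy colimits. Stable equivalences and $T_n$-equivalences are closed under filtered homotopy colimits and retracts, so the general case follows.
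\end{proof}

\begin{thm}\label{thm:spaces}
For every set $S$ of maps of based spaces and every $n\geq1$, the pair
\[
L\colon\s(L_S\T)[O(n)]\rightleftarrows\homog{n}(\J_0,L_S\T)\colon R
\]
is a Quillen equivalence.
\end{thm}

\begin{proof}
We again apply Lemma \ref{lem:formal}. Each $K_W$ is cofibrant, so $R$ takes objectwise (acyclic) fibrations to levelwise (acyclic) fibrations. A levelwise fibration of $\Omega$-spectra is a stable fibration. By Lemma \ref{lem:R}, $R$ thus preserves acyclic fibrations and fibrations between fibrant objects. So it is right Quillen on $\poly{n}(\J_0,\T)$ \cite[Proposition 8.5.4]{Hi03}.

Every level of an $\Omega$-spectrum is an iterated loop space of some level $nU$. These levels therefore detect both stable equivalences and levelwise $S$-locality. Conditions (a) and (b) follow from Lemma \ref{lem:R}.

For (c), let $X$ be bifibrant. Choose an objectwise fibrant replacement $HX\to F$, and let $E$ be level zero of $F$. By Lemma \ref{lem:L}, Proposition \ref{prop:der} applies to the composite $\Lambda X\to HX\to F$. Hence $F$ and $E$ are $n$-polynomial. By Lemma \ref{lem:L} again, $LX\to E$ is a fibrant replacement, and its adjoint $\eta\colon X\to RE$ is the derived unit.

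Through $\kappa$, the functoriality of $X$ gives maps
\[
\J_n(U,V)\wedge X(nU\oplus Z)\longrightarrow X(nV\oplus Z)\longrightarrow X(nV\oplus Z)/O(n).
\]
They define the map $\psi$ in
\[
S^{nU}\wedge X\longrightarrow X(nU\oplus-)\xrightarrow{\ \psi\ }F^{(n)}(U).
\]
The first map is the structure map, which is a stable equivalence since $X$ is an $\Omega$-spectrum. The composite is the stable equivalence $\varphi$ of Proposition \ref{prop:der}. So $\psi$ is a stable equivalence of $\Omega$-spectra, and hence a levelwise weak equivalence. In level zero it is
\[
X(nU)\xrightarrow{\ \eta\ }RE(nU)\xrightarrow{\ \kappa^*\ }E^{(n)}(U).
\]
By Lemma \ref{lem:R}, $\eta$ is a weak equivalence in every level $nU$. It is therefore a stable equivalence.
\end{proof}

\subsection{The classification}
The two theorems are now proved. To deduce the explicit form of a homogeneous functor we use two elementary results of Weiss. An $(n-1)$-polynomial functor is $n$-polynomial \cite[Proposition 5.4]{We95}. A map $E\to F$ of $\T$-valued $n$-polynomial functors is an objectwise weak equivalence if its homotopy fibre is objectwise weakly contractible and $\hocolim_kF(\R^k)$ is connected \cite[Proposition 5.10]{We95}.

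For $X\in\s[O(n)]$, let $\Phi_X(V)$ be $\Omega^\infty[(S^{nV}\wedge X)_{hO(n)}]$ if $\C=\T$, and an objectwise fibrant model of $(S^{nV}\wedge X)_{hO(n)}$ if $\C=\s$. Call $X$ \emph{local} if its stable fibrant replacement is fibrant in $\s_S[O(n)]$.

\begin{cor}\label{cor:class}
Let $n\geq1$.
\begin{enumerate}
\item The functor $\Phi_X$ is $n$-homogeneous. Its $n$-th derivative is objectwise $S$-local if and only if $X$ is local.
\item Each $n$-homogeneous functor $F$ is objectwise weakly equivalent to $\Phi_X$ for some $X$, which is unique up to equivalence. If $F$ is objectwise $S$-local, then $X$ is local.
\end{enumerate}
\end{cor}

\begin{proof}
Write $(L,R)$ for either adjunction, and take $X$ bifibrant in $\s[O(n)]$. The cells of $X$ are free, so the orbits in $\Lambda X$ are homotopy orbits. By Proposition \ref{prop:der} and Lemma \ref{lem:L}, $\Phi_X$ is a fibrant replacement of $LX$ in $\poly{n}(\J_0,\C)$. Thus $R\Phi_X\simeq X$, which gives uniqueness and, by (b), the locality claim in (1).

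If $Z$ is $(n-1)$-polynomial, then $Z^{(n)}\simeq\ast$ by \eqref{eq:fib1}, so $RZ\simeq\ast$ by (a). The space of maps $LX\to Z$ is then weakly contractible. Hence $T_{n-1}\Phi_X\simeq T_{n-1}LX\simeq\ast$, proving (1).

For (2), let $X$ be a cofibrant replacement of $RF$. The derived counit is represented by a map $p\colon\Phi_X\to F$ such that $p^{(n)}$ is an objectwise weak equivalence. Its homotopy fibre $Q$ is $n$-homogeneous, and $Q^{(n)}\simeq\ast$. By \eqref{eq:fib1}, $\Omega Q$ is $(n-1)$-polynomial, so $\Omega Q\simeq\Omega T_{n-1}Q\simeq\ast$. For spectra this shows that $p$ is an objectwise weak equivalence. For spaces, note that
\[
\hocolim_kF(\R^k)\simeq T_0F(0)\simeq T_0T_{n-1}F(0)\simeq\ast,
\]
and likewise for $Q$. Now apply \cite[Proposition 5.10]{We95} to $\ast\to Q$ and then to $p$. Finally, if $F$ is objectwise $S$-local, then so is $F^{(n)}$ by \eqref{eq:fib2}, and $X$ is local by (b).
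\end{proof}

\subsection{The limits of the statements}\label{ssec:limits}

\begin{rem}
For $n=0$ and $\C=\T$ we have $F^{(0)}=F$, and $F$ is $0$-polynomial exactly when it takes all isometries to weak equivalences. The proof of Lemma \ref{lem:formal} applies to the constant functor and evaluation at $0$, with $\T$ in place of $\s[O(n)]$. It gives a Quillen equivalence
\[
L_S\T\rightleftarrows\homog{0}(\J_0,L_S\T).
\]
Since $\T$ is not stable, the case $n=0$ of \cite[Corollary 5.4.2]{Ta21} already fails for $S=\varnothing$.
\end{rem}

\begin{rem}
We test locality of spectra with function spectra. This agrees with \cite{Ta21}, where the local model structures are spectral, and for homological localizations it makes no difference. In general it is necessary. Suppose that mapping spaces are used instead, and that $n\geq1$. By \eqref{eq:shift}, $F^{(n)}$ is objectwise local exactly when all suspensions of $PF$ are local, which is our condition on $PF$. For $S=\{\ast\to\Sigma^\infty S^1\}$ the homotopy category of $\homog{n}(\J_0,L_S\s)$ would be trivial, although $H\mathbb{Z}$ would be local.
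\end{rem}

\begin{rem}
In \cite[Theorem 5.5.1]{Ta21} it is also asserted that $\Phi_X$ is objectwise $S$-local whenever $X$ is local. This can fail. Let $M$ be the mapping telescope of the degree $2$ map of $S^1$, and let $S$ consist of $\ast\to M$ or its suspension spectrum. The $2$-complete $K$-theory spectrum $X=KU^\wedge_2$, with trivial $O(1)$-action, is local. However,
\[
\pi_1\Phi_X(0)=\pi_1(KU^\wedge_2\wedge\R P^\infty_+)\cong\mathbb{Z}/2^\infty.
\]
The set $[M,\Phi_X(0)]$ surjects onto the inverse limit of this group under multiplication by $2$, which is non-zero. So $\Phi_X(0)$ is not $S$-local. Corollary \ref{cor:class}(1) is the converse which holds for every $S$.
\end{rem}

\end{document}
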